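\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\PP{{\mathbb P}}
\def\cD{{\cal D}}
\def\cI{{\cal I}}
\def\cM{{\cal M}}
\def\cR{{\cal R}}
\def\ep{\varepsilon}
\def\Re{{\rm Re\,}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sum}{Sum}

\begin{document}

\begin{center}
{\Large\bf Integrals of all three-loop modular graph functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We evaluate the regularized integral over $SL(2,\ZZ)\backslash\HH$ of the modular graph function of an arbitrary three-loop graph. For even weight $w$, the integral is $\pi\zeta(w-1)$ times a rational combination of 1, a logarithm of the cutoff, odd zeta values, and logarithmic derivatives of $\zeta$ whose coefficients obey a sum rule. For odd weight, it is $\pi$ times a combination of multiple zeta values of weight $w$ and depth at most three, plus terms bilinear in odd zeta values. It follows that every violation of uniform transcendentality at three loops can be removed by subtracting triple products of Eisenstein series, which answers a question of D'Hoker and Geiser. When unequal holomorphic and anti-holomorphic exponents are allowed, every triple zeta value of odd weight occurs in such integrals, modulo terms of lower depth.
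\end{abstract}

\section{Introduction and statement of the main results}

The coefficients in the low energy expansion of a genus-one closed string amplitude are integrals of modular graph functions over the moduli space of tori \cite{GV,GRV,DGV}. The functions themselves have been studied intensively. Much less is known about their integrals, which are the subject of this paper.

Take a connected oriented graph and attach to each edge $h$ integers $a_h,b_h\geq0$, not both zero, with $\sum a_h=\sum b_h=w$. For $\tau=\tau_1+i\tau_2\in\HH$ put
\begin{equation}\label{C}
C(\tau)=\Big(\frac{\tau_2}{\pi}\Big)^w\sum_{(p_h)}\ \prod_h\frac1{p_h^{a_h}\,\bar p_h^{\,b_h}},
\end{equation}
where the momenta $p_h\in\ZZ+\tau\ZZ$ are non-zero and are conserved at each vertex. When the sum converges absolutely it is $SL(2,\ZZ)$-invariant, and $w$ is called its weight \cite{DG1}. The modular graph functions of \cite{DGV,DD} are those with $a_h=b_h=1$ on a graph without self-loops. They include the Eisenstein series $E_w$ and the functions $C_{a_1,\dots,a_\ell}$, whose graph consists of $\ell$ paths of lengths $a_1,\dots,a_\ell$ joining two vertices. We call $C$ {\sl admissible} if $\sum a_h\geq2$ and $\sum b_h\geq2$ along every cycle of the graph. All the functions of \cite{DGV,DD} are admissible.

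Up to exponentially small terms, the constant Fourier mode of $C$ is a Laurent polynomial in $\tau_2$. D'Hoker and Duke \cite{DD} computed it for the two-loop functions $C_{a_1,a_2,a_3}$. Let $\cM_L$ be the part $\tau_2\leq L$ of the standard fundamental domain and let $d\mu=d\tau_1d\tau_2/\tau_2^2$. As $L\to\infty$,
\begin{equation}\label{I}
\int_{\cM_L}C\,d\mu=\sum_{\alpha\neq0}c_\alpha L^\alpha+\cI(C)+o(1),\qquad \cI(C)=c\log L+c_0 .
\end{equation}
We call $\cI(C)$ the regularized integral. The Laurent polynomial gives every term in (\ref{I}) except $c_0$, and $c_0$ is the number needed for the amplitude. With the notation
\[
Z(n)=\zeta'(n)/\zeta(n),\qquad \zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s),
\]
two examples, both covered by Zagier's form of the Rankin--Selberg method \cite{Za}, are
\begin{align}
\cI(E_2^2)&=\tfrac{2\pi}{45}\,\zeta(3)\big(\log 2L+Z(4)-Z(3)-\tfrac12\big),\label{EE}\\
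\cI(E_aE_bE_c)&=\frac{8\,\zeta^*(w-1)\,\zeta^*(w-2a)\,\zeta^*(w-2b)\,\zeta^*(w-2c)}{\Gamma(a)\Gamma(b)\Gamma(c)} .\label{EEE}
\end{align}
Here $w=a+b+c$, and (\ref{EEE}) holds when no factor is at a pole.

D'Hoker \cite{DH} integrated all two-loop functions. His results led D'Hoker and Green \cite{DG2} to conjecture that the four-graviton amplitude has uniform transcendental weight, if $Z(n)$, Euler's constant $\gamma$ and finite harmonic sums are given weight one. D'Hoker and Geiser \cite{DGe} then integrated several families of three-loop functions. They found terms of excessive weight for $w\geq8$, always of the kind present in (\ref{EEE}), and asked whether this is so for every three-loop function. Doroudiani \cite{Do} integrated a basis of iterated Eisenstein integrals up to depth three by means of Laplace equations, a method which leaves out the equations with eigenvalue zero. Claasen and Doroudiani \cite{CD1,CD2} used his results to compute amplitudes through weight seven. They observed, without an explanation, that the logarithmic derivatives of $\zeta$ enter in combinations whose coefficients add up to one.

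In this paper we integrate all admissible three-loop functions. The proofs give a finite procedure for computing the rational numbers in the following two theorems.

\begin{thm}\label{t1}
Let $C$ be an admissible three-loop function of even weight $w$. Then
\begin{equation}\label{even}
\cI(C)=\pi\zeta(w-1)\Big[\beta\big(\log2L-Z(w-1)\big)+\sum_{j=0}^{w/2}\beta_jZ(2j)+r_0+\sum_{j=1}^{w/2-4}r_j\,\zeta(2j+1)\Big]
\end{equation}
with rational $\beta,\beta_j,r_j$. They obey the sum rule $\sum_j\beta_j=\beta$, and $\beta_0=0$ if $w<8$.
\end{thm}

\begin{thm}\label{t2}
Let $C$ be an admissible three-loop function of odd weight $w$. Then
\begin{align}\label{odd}
\cI(C)=\pi\xi&+\pi\sum_{j+l\geq w-1}r_{jl}\,\zeta(j)\zeta(l)\nonumber\\
&+\pi\sum_{j+l=w-1}\beta_{jl}\,\zeta(j)\zeta(l)\big(\log2L+\gamma+Z(w-1)-Z(j)-Z(l)\big),
\end{align}
where $j,l$ are odd, $3\leq j,l\leq w-4$, the numbers $r_{jl},\beta_{jl}$ are rational, and $\xi$ is a rational combination of multiple zeta values of weight $w$ and depth at most three.
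\end{thm}

These theorems answer the question of \cite{DGe} for all admissible functions.

\begin{cor}\label{c1}
From any admissible three-loop function of weight $w$ one can subtract a rational combination of the products $E_aE_bE_c$, with $a,b,c\geq2$ and $a+b+c=w$, so that the regularized integral of the difference is a rational combination of numbers of weights $w+1$ and $w$. Here $\pi$, $\gamma$, $\log2L$ and $Z(n)$ for $n\geq2$ have weight one.
\end{cor}

The rational coefficients of the terms of weight $w$ are those read as harmonic sums in \cite{DG2,DGe}. The next theorem shows that depth three is reached. Let $\cD$ be the algebra generated over $\QQ[\pi^{\pm1}]$ by $\log L$, $\log2$, the double zeta values, and the Laurent coefficients of $\zeta(s)$ at the integers.

\begin{thm}\label{t3}
For every triple zeta value $\xi$ of odd weight $w$ there is a rational combination $C$ of absolutely convergent three-loop sums (\ref{C}) of weight $w$ such that $\cI(C)-\pi\xi\in\cD$.
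\end{thm}

The first such $\xi$ which is expected to lie outside $\cD$ is $\zeta(3,5,3)$. The sums used for Theorem \ref{t3} have unequal exponents and are not admissible.

The proofs use no differential equations. We split (\ref{C}) into $SL(2,\ZZ)$-orbits, as is done for Narain lattice sums \cite{DKL}, and integrate each orbit by residues. Residue calculations of this kind appear in \cite{DH} at two loops and in \cite{Bl} for contact diagrams in $AdS_2$. At three loops the orbits are labeled by vectors in $\ZZ^3$, and the resulting sums can be performed by partial fractions, in the manner of \cite{Sz,BV}. The main points are the removal of the divergences and the control of the weight.

We do not prove that $\xi$ in (\ref{odd}) is single-valued, and we do not identify the new constant found numerically in \cite{CD2}. Nor do we settle the conjectures on the full amplitude, which involves all loop orders. New numbers should be expected at four loops. Indeed, the cusp form $\Delta$ is a combination of the products $G_4G_8$ and $G_6^2$ of holomorphic Eisenstein series. By Rankin's identity \cite{Ra}, the integral of the four-loop function $\tau_2^w\Delta\,\bar G_4\sum_pp^{12-w}\bar p^{\,4-w}$, for $w\geq12$, is a non-zero rational multiple of $\pi^{5-w}L(\Delta,w-1)L(\Delta,w-4)$.

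\section{Three-loop modular graph functions}

\subsection{Momenta, planes and lines}

A graph with a bridge gives $C=0$. Every other three-loop graph is obtained by subdividing and contracting edges of one of the two bridgeless trivalent three-loop graphs. The loop momenta $M+\tau N$, with $M,N\in\ZZ^3$, can therefore be chosen so that every edge carries a momentum $\pm p_h$, where
\begin{gather*}
p_h=m_h+n_h\tau,\qquad m_h=h\cdot M,\qquad n_h=h\cdot N,\\
h\in\cR=\{(1,0,0),\,(0,1,0),\,(0,0,1),\,(1,1,0),\,(0,1,1),\,(1,1,1)\}.
\end{gather*}
We merge edges with the same $h$ by adding their exponents, put $d_h=a_h+b_h$, and from now on call $h\in\cR$ an {\sl edge} if $d_h>0$. Up to a sign, $\pi^wC$ equals
\begin{equation}\label{F}
F=\sum_Pf_P,\qquad f_P=\tau_2^w\prod_hp_h^{-a_h}\,\bar p_h^{\,-b_h},
\end{equation}
summed over the pairs $P=(M,N)$ with $p_h\neq0$ for all edges.

Any three vectors of $\cR$ have determinant $0$ or $\pm1$. The pairs of vectors in $\cR$ span seven planes, which we call simply the {\sl planes}. Four of them contain three vectors of $\cR$, the others contain two, and each vector lies on three planes. The planes meet in nine {\sl lines}, spanned by the vectors of $\cR$ and by $(1,0,\pm1)$ and $(1,2,1)$.

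For a plane $A$, write $a(A),b(A),d(A)$ for the sums of $a_h,b_h,d_h$ over $h\in A$. We say that $F$ is of {\sl type} $\nu\in\{1,2\}$ if $w\geq4$ and, for every plane,
\begin{equation}\label{type}
a(A)\leq w-\nu,\qquad b(A)\leq w-\nu,\qquad d(A)\leq2w-3 .
\end{equation}
The edges outside a plane form a non-empty union of cycles of the graph, so an admissible function satisfies (\ref{type}) with $\nu=2$. Summing $a(A)\leq w-2$ over the four planes with three vectors gives $w\geq4$. Admissible functions are thus of type 2.

The three planes through $h$ partition the rest of $\cR$, so (\ref{type}) implies
\begin{equation}\label{edge}
a_h,b_h\leq w-\nu-1,\qquad d_h\leq2w-5 .
\end{equation}
By power counting, sums of either type converge absolutely.

\subsection{Reduction to balanced sums and products}

We call $F$ {\sl balanced} if $d_h\leq w-2$ for all $h$. We call it a {\sl product} if some edge $e$ has $d_e\geq w-1$ and all other edges lie in a plane not containing $e$. A {\sl two-loop sum} will mean the part $p_h=0$ of a sum of type 1 or 2, where $h\in\cR$ is not an edge.

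\begin{lem}\label{red}
A sum of type $\nu$ is an integer combination of balanced sums of type $\nu$, products of type $\nu$, and two-loop sums, all of the same weight. Apart from the two-loop sums, the identity holds between the summands as rational functions.
\end{lem}

{\it Proof:} Suppose $d_e\geq w-1$. Fix a plane $A_0\not\ni e$ with three vectors of $\cR$. Each of the two remaining vectors is $h=\pm h_0\pm e$ with $h_0\in A_0\cap\cR$. If $F$ is not a product, one such $h$ is an edge, say with $a_h\geq1$. Insert
\[
\frac1{p_h}=\pm\frac1{p_{h_0}}\pm\frac{p_e}{p_h\,p_{h_0}} .
\]
The first term moves one holomorphic unit from $h$ to $h_0$, and the second moves one from $e$ to $h_0$. The terms with $p_{h_0}=0$ or $p_h=0$, which may have to be added or removed, are two-loop sums.

We check (\ref{type}). If $A\ni e$, then $A$ contains both or neither of $h,h_0$, and $a(A)$ does not increase. Let $A\not\ni e$. By (\ref{edge}) and $d_e\geq w-1$ we have $a_e,b_e\geq\nu$ and $d_e\geq3$, which gives (\ref{type}) for the first term. In the second term $e$ has lost a unit, but $h$ and $h_0$ both carry one, and at least one of them is outside $A$.

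Repeat the step as long as $d_e\geq w-1$. It lowers $d_e$ or $d_h$, so the process ends, either with a product or with $d_e=w-2$. In the latter case, just before the last step, the other edges in any plane through $e$ had total exponent at most $w-2$. Since $d_h\geq1$, the result is balanced. $\square$

\section{The integral over one orbit}

\subsection{Double residues}

Let $M,N$ be linearly independent, and put
\[
k=M\times N,\qquad z_{fg}=m_fn_g-m_gn_f=\det(f,g,k).
\]
The group $SL(2,\ZZ)$ acts freely on such pairs $P$ and preserves $k$. The orbits with given $k$ correspond to the sublattices of index $\gcd(k)$ in $k^\perp\cap\ZZ^3$, so there are $\sum_{n|\gcd(k)}n$ of them. They lie in a single orbit of $SL(2,\RR)$.

Let $x_h=-m_h/n_h\in\PP^1(\QQ)$. Then $x_f=x_g$ exactly when $z_{fg}=0$. We call a value $x$ of $x_h$, together with the edges at which it is taken, a {\sl cluster}, and write $d(x)$ for the total exponent of these edges. They lie in a common plane. Put
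\begin{gather}
\Phi(t)=\prod_h(m_h+n_ht)^{-a_h},\qquad\Psi(t)=\prod_h(m_h+n_ht)^{-b_h},\nonumber\\
R_{xx'}=\Res_{t=x}\,\Res_{t'=x'}\ (t-t')^{w-2}\,\Phi(t)\Psi(t')\,dt\,dt' .\label{R}
\end{gather}
The differential in (\ref{R}) is $SL(2,\RR)$-covariant, so $R_{xx'}$ depends only on $k$. It is homogeneous of degree $-w$. The residue theorem on $\PP^1$, and a count of degrees at $t=t'=x$, give
\begin{equation}\label{cyc}
\sum_xR_{xx'}=\sum_{x'}R_{xx'}=0,\qquad R_{xx}=0\ \hbox{ if }d(x)<w .
\end{equation}
For generic $k$ the clusters are single edges, and we obtain rational functions $R_{fg}(k)$. For special $k$ and $x\neq x'$, the residue $R_{xx'}$ is the limit of $\sum_{f\in x,\,g\in x'}R_{fg}$.

\begin{lem}\label{pole}
Let $F$ be of type $\nu$ and $f\neq g$. Then $R_{fg}$ has poles only on the planes spanned by $f$ and an edge with $a_h>0$, or by $g$ and an edge with $b_h>0$. Each pole has order at most $w-\nu-1$.
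\end{lem}

{\it Proof:} A pole can arise only when $x_f$ meets another pole of $\Phi$, or $x_g$ another pole of $\Psi$. At distance $\delta$ from a generic point of a plane $A$, the points $x_h$ with $h\in A$ have mutual distances of order $\delta$. Rescale by $\delta$ those variables $t,t'$ which lie near these points. The order of the pole is then at most $a(A)-1$ if only $f$ lies in $A$, at most $b(A)-1$ if only $g$ does, and at most $d(A)-w\leq w-2\nu$ if both do. $\square$

\smallskip
For a fixed pair $f\neq g$ we shall use the following coordinates. Put $z=z_{fg}$. Let $u=z_{fh}$ be the equation of one of the two other planes through $f$, and $v=z_{gh'}$ that of one of the two other planes through $g$. Then $(z,u,v)$ are coordinates on $\ZZ^3$, since their determinant is $\pm\det(f,g,h)\det(f,g,h')=\pm1$. The remaining planes through $f$ and $g$ have equations $u\pm z$ and $v\pm z$. Partial fractions at fixed $z$ express $R_{fg}$ as a rational combination, over the choices of $u$ and $v$, of the monomials
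\begin{equation}\label{mono}
z^{-q}u^{-j}v^{-l},\qquad q+j+l=w,\qquad j,l\leq w-\nu-1 .
\end{equation}
The exponents may be zero or negative.

\subsection{Evaluating the integral}

Let $\HH_L$ be $\HH$ with all $SL(2,\ZZ)$-images of the horodisc $\tau_2>L$ removed. The function $f_P$ is integrable on the horodisc at a cluster $x$ if and only if $d(x)<w$. Otherwise we call $x$ {\sl divergent}. Let $J(P)$ consist of the constant and logarithmic terms in the expansion of $\int_{\HH_L}f_P\,d\mu$ for large $L$, averaged over the two pairs $(M,\pm N)$. This averaging does not affect sums over all orbits.

Let $\ep(x_0,x,x')\in\{0,\pm1\}$ be the cyclic orientation on $\PP^1(\RR)$, with $\ep(\infty,x,x')=\sgn(x-x')$. For fractions in lowest terms put $\langle a/c,b/d\rangle=|ad-bc|$.

\begin{lem}\label{orb}
{\rm(a)} For odd $w$ and any $x_0\in\PP^1(\RR)$, with $\kappa=(-1)^{(w-1)/2}\,2^{1-w}\pi^2$,
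\begin{equation}\label{Jodd}
J(P)=\kappa\sum_{x\neq x'}\ep(x_0,x,x')\,R_{xx'} .
\end{equation}
{\rm(b)} For even $w$, with $\kappa=(-1)^{w/2}\,2^{2-w}\pi$,
\begin{equation}\label{Jeven}
J(P)=\kappa\Big[\sum_{x\neq x'}R_{xx'}\log\langle x,x'\rangle-\sum_xR_{xx}\log2L+Q(k)\Big].
\end{equation}
For each partition of the edges into clusters, $Q$ is a rational function of degree $-w$ with rational coefficients, whose denominator is a product of non-vanishing $z_{fg}$.
\end{lem}

{\it Proof:} Suppose first that at most one cluster is divergent. Move a cluster to $\infty$ by $SL(2,\ZZ)$, choosing the divergent one if it exists. By (\ref{type}), $\Phi$ and $\Psi$ vanish at $\infty$. Their partial fraction expansions give
\[
\int_\RR\Phi(\tau)\Psi(\bar\tau)\,d\tau_1=\sum_{x,x'\neq\infty}\Res_{t=x}\,\Res_{t'=x'}\ \frac{2\pi\,\Phi(t)\Psi(t')}{2\tau_2+i(t-t')} .
\]
Put $W=w+s$, multiply by $\tau_2^{W-2}$, and integrate over $\tau_2<1$ and $\tau_2>1$, continuing each part analytically in $s$. The terms with $x=x'$ are powers of $\tau_2$ and give zero. For the others we use
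\[
\int_0^\infty\frac{y^{W-2}\,dy}{2y+i\delta}=\frac{2^{1-W}\pi}{\sin\pi W}\,|\delta|^{W-2}\,e^{\,i\pi W\sgn(\delta)/2}.
\]
Averaging over $\pm N$ removes the part which is odd in $\delta$, and leaves
\begin{equation}\label{Ks}
K_P(s)=\frac{2^{1-W}\pi^2}{\sin(\pi W/2)}\sum_{x\neq x'}\Res_{t=x}\,\Res_{t'=x'}\ \Phi(t)\Psi(t')\,|t-t'|^{W-2}.
\end{equation}
The sum is over finite clusters, and $|t-t'|$ stands for $\sgn(x-x')(t-t')$.

The averaged integral of $\tau_2^sf_P$ over $\tau_2<L$ is holomorphic at $s=0$. It equals $K_P(s)+\sum_jc_jL^{s+j}/(s+j)$, with $c_j$ independent of $s$. Hence $J(P)$ is the constant term at $s=0$ of $L^{-s}K_P(s)$. For odd $w$ this is (\ref{Jodd}) with $x_0=\infty$. Changing $x_0$ adds to $\ep(x_0,x,x')$ an expression $\varphi(x)-\varphi(x')$, which drops out by (\ref{cyc}). For even $w$ we get
\begin{equation}\label{Jbase}
J(P)=\kappa\Big[\sum_{x\neq x'\ {\rm finite}}R_{xx'}\log\frac{|x-x'|}{2L}+Q\Big],
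\end{equation}
where $Q$ is the sum of the same double residues with the extra factor $\log\frac{t-t'}{x-x'}$. This is invariant under affine changes of $t$. We may thus compute it with $p_e=1$ for an edge $e$ at $\infty$, in which case $n_h=z_{eh}$, and $Q$ has the stated form. Since $|x-x'|=\langle x,x'\rangle/\langle x,\infty\rangle\langle x',\infty\rangle$, formula (\ref{Jeven}) follows from (\ref{cyc}).

If two clusters are divergent, they are the only clusters and both have $d(x)=w$. Place them at $\infty$ and $x$. Then $f_P$ is a constant times $\tau_2^w(\tau-x)^{-a}(\bar\tau-x)^{-b}$ with $a+b=w$. In polar coordinates at $x$, the integral between the two horodiscs is this constant times
\[
2\int_0^\pi(\sin\phi)^{w-2}\,e^{i(b-a)\phi}\,\log\frac{2L\langle x,\infty\rangle}{2\sin\phi}\,d\phi .
\]
For odd $w$ its real part vanishes, as does (\ref{Jodd}). For even $w$ it gives (\ref{Jeven}), because $R_{xx}=R_{\infty\infty}=-R_{x\infty}=-R_{\infty x}$ and $\log(2\sin\phi)=-\sum_{n\geq1}\cos(2n\phi)/n$. $\square$

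\section{Unfolding}

\subsection{Balanced sums}

For an edge $e$ with $d_e\geq2$, let $F_s$ be the sum (\ref{F}) with the extra factor $(\tau_2/|p_e|^2)^s$. Its weight is $W=w+s$. In this subsection $d_e$ includes the shift by $2s$, and $\cI$ and $J(P)$ are defined as before.

\begin{lem}\label{unf}
Suppose that $F_s$ converges absolutely and $1\leq\Re d_h<\Re W-1$ for all edges. Then
\[
\cI(F_s)=2\sum_PJ(P),
\]
where $P$ runs over the orbits with $k\neq0$, and the sum converges absolutely. The same holds for every two-loop sum.
\end{lem}

{\it Proof:} The terms with $k=0$ add up to a multiple of $E_W$, and $\cI(E_W)=0$ by Green's formula. Every other orbit contributes $2\int_{\HH_L}f_P\,d\mu$. This integral differs from $J(P)$ by powers of $L$ and by remainder integrals over the removed horodiscs. Move each horodisc to $\infty$. It is then enough to show that, for $y=\tau_2\geq1$, the function $\int_\RR f_P\,d\tau_1$ is a finite sum of powers of $y$ plus a remainder, with the following property. When we sum over $P$ modulo translations, the coefficients are absolutely summable and the absolute values of the remainders add up to $O(y^{1-\delta})$ for some $\delta>0$. In the estimates, exponents stand for their real parts.

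We begin with power counting. Fix the set $X$ of edges with $n_h=0$. For $|\tau_1|\leq\frac12$ we have $|p_h|\asymp|m_h+in_hy|$. Group the vectors $M$ into cubes $M=yM'+O(y)$, and let $X'\subset X$ consist of the edges with $h\cdot M'=O(1)$. As $d_h\geq1$, the sum of $\prod_{h\in X'}|m_h|^{-d_h}$ over one cube is $O(y^{3-{\rm rk}\,X'}\log^32y)$. For the other edges $|p_h|\asymp y(1+|h\cdot(M'+iN)|)$. The remaining sum over $M',N$ converges because $F_s$ does. The total is therefore $O(y^\alpha\log^32y)$, with
\[
\alpha=\max_{X'\subset X}\big(d(X')-W+3-{\rm rk}\,X'\big).
\]
By hypothesis $\alpha<1$, unless $X$ spans a plane $A$ with $d(A)\geq W$.

In that case $N=nN_A$, where $N_A$ is a primitive normal to $A$, and $n_h=\pm n$ outside $A$. Let $m\in\ZZ^2$ be the restriction of $M$ to $A$. There are $|n|$ classes of $P$ with given $m,n$, and together they give
\[
y^{d(A)-W+1}\,|n|^{1-2W+d(A)}\ \psi_\pm\Big(\frac m{|n|y}\Big)\prod_{h\in X}m_h^{-d_h}.
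\]
Here $\pm$ is the sign of $n$, and $\psi_\pm$ is smooth and bounded, together with all its derivatives. Put $r=d(A)-W+\delta$. Subtracting the Taylor terms of degree less than $r$ leaves $\psi_\pm(\eta)=O(|\eta|^r)$. The sum over $n$ converges since $2W-d(A)>2$. The sum of $|m|^r\prod_{h\in X}|m_h|^{-d_h}$ converges if $d(A)-r>2$ and $d(A)-d_h-r>1$ for all $h\in X$. These conditions read $W-\delta>2$ and $d_h<W-1-\delta$, and they hold for small $\delta$.

For a two-loop sum the argument is the same with $m\in\ZZ$, and only $W-\delta>1$ is needed. $\square$

\subsection{Evaluating the products}\label{prod}

Let $F$ be a product of type $\nu$, so that $d_e\geq w-1$. We may assume that $d_e$ is even, since otherwise $F=0$. Write $F_s=\tau_2^WG_sF'$, where $G_s$ is the sum over $p_e$ and $F'$ is the sum over the other two loop momenta. The total exponent of $F'$ is $d'=2w-d_e\geq5$. Up to exponentially small terms,
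\[
G_s=2\zeta(d_e+2s)\pm\frac{2^{3-d_e-2s}\,\pi\,\Gamma(d_e-1+2s)}{\Gamma(a_e+s)\Gamma(b_e+s)}\,\zeta(d_e-1+2s)\,\tau_2^{1-d_e-2s}.
\]
To the same accuracy, the constant mode of $F'$ is a Laurent polynomial in $\tau_2$. As in \cite{DD}, this follows from Poisson summation when no $n_h$ vanishes, and from Poisson summation followed by the cotangent formula when exactly one does. By (\ref{type}) those terms are $O(\tau_2^{-2})$. The terms with all $n_h=0$ give a constant in $\QQ\pi^{d'}$.

Let $c_\pm(s)$ be the coefficient of $\tau_2^{1\pm s}$ in the constant mode of $F_s$. Then $c_+(s)$ and $c_-(s)$ are constant multiples of the first and second coefficients of $G_s$, and $c_-=0$ unless $d_e=w$. The function $K(s)=\cI(F_s)$, defined for non-real $s$, is meromorphic in $\Re(d_e+2s)>2$. Since the integral over $\cM_L$ is holomorphic there,
\begin{equation}\label{lim}
\cI(F)=\lim_{s\to0}\Big(K(s)+\frac{c_+(s)L^s}s-\frac{c_-(s)L^{-s}}s\Big).
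\end{equation}

To find $K(s)$, take $s$ non-real with $\Re W$ slightly less than $d'-1$. Every edge $f\neq e$ has $d_f\leq d'-3$, so Lemma \ref{unf} applies. An orbit in which the edges other than $e$ form a single cluster gives only non-real powers of $L$, as one sees in polar coordinates. For every other orbit, $J(P)$ is given by (\ref{Ks}) with $p_e=1$. With $u=z_{ef}$, $v=z_{eg}$ and $z=z_{fg}$, the pair $f,g$ contributes to the sum in (\ref{Ks}) the expression
\[
\sgn(zuv)^w\,\Big|\frac z{uv}\Big|^s\sum_{j+l=d_e}\rho_{jl}(s)\,z^{-q}u^{-j}v^{-l},\qquad q=w-d_e,\qquad j,l\leq w-\nu-1,
\]
with $\rho_{jl}\in\QQ[s]$. Indeed, the dependence on $s$ is polynomial apart from the factor $|z/uv|^s$, and for $s=0,2,4,\dots$ the stated form follows from Lemma \ref{pole} and homogeneity in $p_e$.

The sum over $z$ factors out and converges. The sum over $u,v$ converges after the pairs $f,g$ are added up. To treat the pairs separately, insert a character of this lattice $\ZZ^2$ and let it tend to 1 along a generic direction. The series $\sum_{u\neq0}\sgn(u)^w|u|^{-s}u^{-j}e^{iu\theta}$ is a power series in $\theta$ plus a term of non-real degree $s+j-1$. Its constant term is $2\zeta(j+s)$ if $j\equiv w$ mod 2, and zero otherwise. We conclude that
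\begin{equation}\label{K}
K(s)=\frac{2^{-s}\pi^2\,\zeta(W-1)}{\sin(\pi W/2)}\,\zeta(q-s)\sum_{j+l=d_e}\tilde\rho_{jl}(s)\,\zeta(j+s)\zeta(l+s),
\end{equation}
with $\tilde\rho_{jl}\in\QQ[s]$, $j\equiv l\equiv w$ mod 2, and $j,l\leq w-\nu-1$.

Now insert (\ref{K}) into (\ref{lim}). Cancellation of the pole determines $c_+(0)$. For odd $w$ and either type, this shows that $\cI(F)\in\cD$. For $\nu=2$ we have $j,l\leq w-4$, and there are three cases.

\begin{enumerate}
\item If $q<0$, there is no pole and $\cI(F)=K(0)$. For odd $w$ this gives terms $r_{jl}$ in (\ref{odd}). For even $w$ it is a rational multiple of $\pi^{w+1-q}\zeta(w-1)\zeta'(q)$. Since $\pi^{-q}\zeta'(q)\in\QQ\,\zeta(1-q)$ and $-q\leq w-8$, it gives a term $r_j$ in (\ref{even}).
\item If $q=1$, then $w$ is odd. Using $\zeta(1-s)=-1/s+\gamma+O(s)$ and $c_+(s)\propto\zeta(w-1+2s)$, we obtain exactly the terms of (\ref{odd}) with $j+l=w-1$.
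\item If $q=0$, then $w$ is even. Let $g_{jl}$ be the residue at $s=0$ of the term $j,l$ in (\ref{K}); such terms exist only for $w\geq8$. With $c_\pm=c_\pm(0)$ we have $\sum g_{jl}=c_--c_+$. All these numbers lie in $\QQ\,\pi^{w+1}\zeta(w-1)$, and modulo this space
\[
\cI(F)\equiv(c_++c_-)\big(\log2L-Z(w-1)\big)+2c_+Z(w)+\sum g_{jl}\big(Z(j)+Z(l)-Z(0)\big).
\]
This has the form (\ref{even}) and obeys the sum rule.
\end{enumerate}
Theorems \ref{t1} and \ref{t2} therefore hold for products.

\section{The sum over orbits}

\subsection{A summation rule}

The sum in Lemma \ref{unf} converges, but the parts into which we shall split it need not. We sum each part $\phi$, which has polynomial growth, as follows. The distribution $\sum_k\phi(k)e^{ik\cdot\theta}$ will be a smooth function at generic $\theta\in\RR^3$. Replace $\theta$ by $\lambda\theta$, expand in powers of $\lambda$ and $\log\lambda$ as $\lambda\to0^+$, and keep the constant term. In this term let $\theta_3\to0^+$ and then $\theta_2\to0^+$, each time discarding poles and logarithms, and put $\theta_1=1$. Call the result $\Sum\phi$.

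This rule is linear, and gives the ordinary sum when $\phi$ is absolutely summable. The variable $\theta$ will enter the logarithms only through the products $r\cdot\theta$, where $r$ is one of the listed generators of the nine lines. The first non-zero coordinate of each $r$ is 1. Hence $\log|r\cdot\theta|$ is replaced by 0, and the ratios of these products tend to $0$, $1$ or $\infty$.

We shall use the series $B_j(\theta)=\sum_{n\neq0}n^{-j}e^{in\theta}$ for small $\theta\neq0$. It vanishes for $j<0$. For $j\geq0$ it is a homogeneous polynomial of degree $j$ in $i\theta$ and $i\pi\sgn\theta$, with rational coefficients. It tends to $2\zeta(j)$ for even $j$, and to zero for odd $j\geq3$.

\subsection{Proof of Theorem \ref{t1}}

By Lemma \ref{red} and section \ref{prod}, it remains to treat balanced sums of type 2 and two-loop sums. We divide the orbits according to whether $k$ lies on one of the lines.

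\subsubsection{Orbits off the lines}

Define
\[
\Lambda(k)=\sum_{f\neq g}R_{fg}(k)\log|z_{fg}|,\qquad\rho(k)=\sum_{f\neq g}R_{fg}(k),
\]
where both sums are restricted to the pairs such that no plane through $f$ or $g$ contains $k$. If $k$ lies on no plane, then $\rho(k)=0$ and $J(P)=\kappa(\Lambda+Q)$, by (\ref{cyc}) and (\ref{Jeven}). If $k$ lies on exactly one plane $A$, each orbit has a representative with $N=nN_A$, where $n$ is a positive divisor of $\gcd(k)$, and each $n$ occurs $n$ times. Then $|x_f-x_g|=|z_{fg}|/n^2$ for $f,g\notin A$, and (\ref{Jbase}) gives $J(P)=\kappa(\Lambda+Q-\rho\log2n^2L)$. In both cases, write $k=nk'$ and use homogeneity. These orbits contribute to $\cI(F)$ the amount
\begin{equation}\label{off}
2\kappa\,\zeta(w-1)\Big[\sum_k(\Lambda+Q)-\big(\log2L-Z(w-1)\big)\sum_k\rho\Big],
\end{equation}
where $k$ runs over the points off the lines. Both sums converge absolutely by Lemma \ref{unf}.

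First, $\Sum Q\in\QQ\pi^w$ (compare \cite{Sz}). Indeed, partial fractions and inclusion--exclusion reduce $Q$ to monomials in independent linear forms. Averaging over characters when these forms are not a lattice basis, we obtain products of series $B_j$, with arguments shifted by rational multiples of $2\pi$ and with indices adding up to $w$.

To sum $\Lambda$, fix $f,g$, restore the points on the lines, and expand $R_{fg}$ in the monomials (\ref{mono}). Each monomial gives $B_jB_l$ times the series
\[
\Lambda_q(\theta)=\sum_{n\neq0}n^{-q}\log|n|\,e^{in\theta},
\]
so we may assume $j,l\geq0$. The excluded points $u=\pm z$ or $v=\pm z$ give terms of the same kind with $j=0$ or $l=0$.

For $q\geq2$ the function $\Lambda_q$ is continuous at 0. For $q\leq0$ it is the sum of a smooth function and a rational multiple of $i\pi\sgn(\theta)(i\theta)^{q-1}$, and the latter contributes only to $\QQ\pi^w$. In both cases the continuous part takes the value $-2\zeta'(q)$ for even $q$, and 0 for odd $q$. For $q=1$, the bound $j,l\leq w-3$ forces one of $j,l$ to be odd and at least 3. As $\Lambda_1=O(\log|\theta|)$, there is no contribution. The same calculation applies to $\rho$, with $B_q$ in place of $\Lambda_q$. Hence
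\begin{equation}\label{Lrho}
\Sum\Lambda\in-\sum_qc_q\,\zeta'(q)+\QQ\pi^w,\qquad\Sum\rho=\sum_qc_q\,\zeta(q),
\end{equation}
with the same coefficients $c_q\in\QQ\pi^{w-q}$, where $q\leq w$ is even. If $q\leq0$, then $j,l$ are even and at most $w-4$, so $w\geq8$ and $q\geq8-w$.

We now remove again the points $k=tr$ on the lines. This changes $c_w$ in the same way in both formulas (\ref{Lrho}). It also subtracts $2\zeta(w)R_{fg}(r)\log2$ from $\Sum\Lambda$ whenever $|z_{fg}(r)|=2$. This happens only when $r\notin\cR$ and $f,g$ span the plane with two vectors which does not contain $r$; all other non-zero values $z_{fg}(r)$ are $\pm1$. Apart from these terms in $\log2$, formulas (\ref{off}) and (\ref{Lrho}) give the form (\ref{even}). The sum rule holds because the same $c_q$ occur twice in (\ref{Lrho}), and $\zeta(q)=0$ for $q<0$.

\subsubsection{Orbits on the lines}

These include all orbits of a two-loop sum. Let $k=tr$. The orbit corresponds to an integer $2\times2$ matrix of determinant $t$, and the edges in a cluster $x$ carry the same momentum up to sign. Let $m_x=\gcd(m_h,n_h)$ for $h\in x$, so that $\langle x,x'\rangle=|t\,z_{xx'}(r)|/m_xm_{x'}$. By (\ref{cyc}) and (\ref{Jeven}),
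\[
J(P)=\kappa\,t^{-w}\Big[-\sum_xR_{xx}(r)\log\frac{2L|t|}{m_x^2}+\sum_{x\neq x'}R_{xx'}(r)\log|z_{xx'}(r)|+Q(r)\Big].
\]
For fixed $x$ and each sign of $t$, there are $n$ orbits with $m_x=m$ and $|t|=mn$. The first term therefore sums to a rational multiple of
\[
\pi\,\zeta(w-1)\zeta(w)\big(\log2L-Z(w-1)+Z(w)\big),
\]
which obeys the sum rule. The second cancels the terms in $\log2$ found above, and the third contributes to $r_0$. Dividing by $\pi^w$ completes the proof of Theorem \ref{t1}. $\square$

\subsection{Proof of Theorem \ref{t2}}\label{soddw}

Let $w$ be odd. By (\ref{Jodd}), $J(P)$ depends only on $k$, and $J(nk)=|n|^{-w}J(k)$. For a balanced or two-loop sum, Lemma \ref{unf} gives
\begin{equation}\label{Iodd}
\cI(F)=2\zeta(w-1)\sum_kJ(k).
\end{equation}
Note that $\pi^{-w}\zeta(w-1)\,\kappa$ is a non-zero rational multiple of $\pi$. The points on a line contribute a rational multiple of $\kappa\,\zeta(w)$ to the sum, and the same is true for each part into which we split it. This settles the two-loop sums, and we ignore the lines from now on. We take $F$ balanced of type $\nu$, since the case $\nu=1$ will be needed in section \ref{s6}.

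\subsubsection{Splitting the residues}

Consider any family $R=(R_{fg})_{f\neq g}$ of rational functions with $\sum_g(R_{fg}-R_{gf})=0$ for all $f$. Fix a generic $\eta\in\QQ^3$, and let $R^*_{fg}(k)$ be the constant term at $t=0$ of $R_{fg}(k+t\eta)$. Put
\begin{equation}\label{JR}
J[R](k)=\sum_{f\neq g}\sgn(z_{rf}\,z_{fg}\,z_{gr})\,R^*_{fg}(k),
\end{equation}
where $r$ generates one of the lines. The sign is $\ep(x_r,x_f,x_g)$, so $J[R]$ does not depend on the {\sl base} $r$. For the family of residues (\ref{R}) we have $J(k)=\kappa J[R](k)$, also when $k$ lies on a plane.

For each line $r$, let $R^r_{fg}(k)$ be the polynomial part in $t$ of $R_{fg}(k+tr)$, evaluated at $t=0$. Put $R^0=R-\sum_rR^r$. These operations are linear, so $J[R^r]$ and $J[R^0]$ are defined, and each may be computed with its own base. The operations create no poles and do not raise their orders, and $R^r_{fg}$ has poles only on planes through $r$.

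\begin{lem}\label{split}
{\rm(a)} $J[R^r]$ is a rational combination of functions
\[
\sgn(zuv)\,z^{-q}u^{-j}v^{-l},\qquad q\leq0,\quad q+j+l=w,\quad j,l\leq w-\nu-1,
\]
taken to be zero when $zuv=0$, where $(z,u,v)$ are coordinates on $\ZZ^3$ as in (\ref{mono}).

\noindent{\rm(b)} $R^0_{fg}$ is a rational combination of monomials (\ref{mono}) with $q,j,l\geq1$.
\end{lem}

{\it Proof:} For (a), use the base $r$, so that the pairs containing $r$ drop out. In the other pairs the only possible poles are $z_{rf}$ and $z_{rg}$. Each has order less than $w$, so a non-zero $R^r_{fg}$ must have two distinct poles. We may take these as $u$ and $v$. Then $R^r_{fg}$ is a polynomial in $z$, which proves (a).

For (b), we use the following remark. Along a line, a rational function of degree $-w$ tends to zero if at most one of its polar planes contains the line and the order of that pole is less than $w$. In particular $R^{r'}_{fg}$ tends to zero along every line $r\neq r'$. Hence $R^0_{fg}$ tends to zero along all nine lines. Expand it as in (\ref{mono}). Decay along $f$ and $g$ excludes the terms with $j\leq0$ or $l\leq0$. Along the line $u=v=0$, the monomials belonging to the other choices of $(u,v)$ tend to zero by the remark. This excludes the terms with $q\leq0$. $\square$

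\subsubsection{Evaluating $J[R^r]$}

Each term in Lemma \ref{split}(a) gives a product $S_qS_jS_l$, where
\[
S_j(\theta)=\sum_{n\neq0}\sgn(n)\,n^{-j}e^{in\theta}=\sum_{\substack{a\geq0\\ j-a\ {\rm odd},\ j-a\neq1}}2\zeta(j-a)\frac{(i\theta)^a}{a!}+(i\theta)^{j-1}(\alpha_j+\alpha_j'\log|\theta|).
\]
The numbers $\alpha_j,\alpha_j'$ are rational, and $\alpha_j'=0$ for $j\leq0$. For either type it follows that $\Sum J[R^r]\in\cD$.

Let $\nu=2$. Terms of degree zero in $\theta$ arise in two ways. The first is $8\zeta(q)\zeta(j)\zeta(l)$ with $q,j,l$ odd, where $\zeta(q)$ is rational. In the second, the pole $\theta^{q-1}$ multiplies terms of degrees $a$ and $b$ in $S_j$ and $S_l$, with $(j-a)+(l-b)=w-1$. Since $j,l\leq w-3$, both $j-a$ and $l-b$ are at least 2, and we get a rational multiple of $\zeta(j-a)\zeta(l-b)$ with odd arguments. In both cases the result is a term $r_{jl}$ of (\ref{odd}).

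\subsubsection{Evaluating $J[R^0]$}\label{pure}

Take an edge $e$ as base, and consider a monomial $z^{-q}u^{-j}v^{-l}$ of $R^0_{fg}$. Up to sign, $z_{ef}$ is one of $z,u,u\pm z$, and $z_{ge}$ is one of $z,v,v\pm z$. On the planes $u=0$ and $v=0$, the constant term in (\ref{JR}) is a combination of monomials in the remaining variables, again with positive exponents of total $w$.

At fixed $z$ the sums over $u$ and $v$ are independent. Each is a series $B_j$, a series $S_j$, or, after changes of sign which make $z>0$, a series
\begin{equation}\label{H}
\sum_{n\neq0}\sgn(n-z)\frac{e^{in\theta}}{n^j}=S_j(\theta)-2H_j(z;\theta)-\frac{e^{iz\theta}}{z^j},\qquad H_j(z;\theta)=\sum_{0<n<z}\frac{e^{in\theta}}{n^j}.
\end{equation}
The Fourier series of $J[R^0]$ is therefore a combination of products of classical polylogarithms and of the series
\begin{equation}\label{U}
\sum_{z>0}\frac{e^{iz\theta}}{z^q}H_j(z;\theta'),\qquad\sum_{z>0}\frac{e^{iz\theta}}{z^q}H_j(z;\theta')H_l(z;\theta'').
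\end{equation}
All indices are positive. Each product has weight $w$ and depth at most three.

For $q\geq2$, the series (\ref{U}) are H\"older continuous, and their values at zero are sums of multiple zeta values. For $q=1$, write every $H_j$ with $j\geq2$ as ${\rm Li}_j$ minus a tail of size $O(1/z)$. The terms containing a tail are again H\"older continuous, with multiple zeta values at zero. Since $w\geq5$, the only singular series which remain are ${\rm Li}_1$ and
\[
\sum_{z>n>0}\frac{x^zy^n}{zn}={\rm Li}_2\Big(\frac{xy-x}{1-x}\Big)-{\rm Li}_2\Big(\frac x{x-1}\Big)-{\rm Li}_2(xy).
\]
Our rule replaces ${\rm Li}_1$ by $\pm i\pi/2$. It replaces the last series by an element of $\QQ\pi^2$, since the arguments of the dilogarithms tend to $0$, $\pm1$ or $\infty$.

The sum in (\ref{Iodd}) is real, so we may take real parts. The real part of $\Sum J[R^0]$ is a rational combination of multiple zeta values of weight $w$ and depth at most three. Together with Lemma \ref{red} and section \ref{prod}, this proves Theorem \ref{t2}. $\square$

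\subsection{Proof of Corollary \ref{c1}}

Let $w$ be even and $1\leq j\leq w/2-4$. By (\ref{EEE}), the integral of $E_2E_{w/2-j-2}E_{w/2+j}$ is a non-zero rational multiple of $\pi\zeta(w-1)\zeta(2j+1)$, so it can be used to remove $r_j$. For $j=0$ and $w\geq8$, this product falls under case 3 of section \ref{prod}. Its function $K(s)$ is a multiple of (\ref{EEE}) with $c=w/2+s$, which has a pole at $s=0$. The product therefore has $\beta_0\neq0$, and can be used to remove $Z(0)=\log2\pi$.

Let $w$ be odd and $j+l>w$. By (\ref{EEE}), the product $E_{(w-j)/2}E_{(w-l)/2}E_{(j+l)/2}$ can be used to remove $r_{jl}$. The bounds in the two theorems ensure that all indices are at least 2. Every remaining term in (\ref{even}) and (\ref{odd}) has weight $w+1$ or $w$. $\square$

\subsection{The example of $C_{1,1,1,1}$}

This function is balanced. Call its edges $e,f,g,h$, with signs chosen so that the momenta add up to zero. The orbits with only two clusters contribute $3\,\cI(E_2^2)$. All the others are described by (\ref{off}), with $\kappa=\pi/4$ and $Q=0$. In terms of $u=z_{ef}$ and $v=z_{eg}$,
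\[
R_{fg}=\frac1{u(z-u)\,v(v+z)},\qquad\sum_{u\neq0,z}\ \sum_{v\neq0,-z}R_{fg}=-\frac4{z^4}.
\]
There are twelve ordered pairs, so $\sum\Lambda=96\,\zeta'(4)$ and $\sum\rho=-96\,\zeta(4)$. Using (\ref{EE}), we find
\[
\cI(C_{1,1,1,1})=\tfrac{2\pi}3\,\zeta(3)\big(\log2L+Z(4)-Z(3)-\tfrac1{10}\big).
\]
This agrees with the identity $C_{1,1,1,1}=24C_{2,1,1}-18E_4+3E_2^2$ of \cite{DGV,DGV2}, combined with the value $\cI(C_{2,1,1})=\frac\pi{45}\zeta(3)(\log2L+Z(4)-Z(3))$ from \cite{DH}.

\section{The occurrence of triple zeta values}\label{s6}

\subsection{A family of three-loop functions}

Let $w$ be odd, $j\geq2$, $l\geq1$ and $j+l\leq w-2$. Take
\[
e=(1,0,0),\quad f=(0,1,0),\quad f'=(0,0,1),\quad g'=(1,1,0),\quad g=(1,1,1),
\]
and define
\begin{equation}
F_{j,l}=\sum_P\frac{\tau_2^w}{p_e^{\,w-1-j}\,p_f\,p_{f'}^{\,j}\ \ \bar p_e^{\,w-1-l}\,\bar p_g\,\bar p_{g'}^{\,l}} .
\end{equation}
Inspection of the seven planes shows that this sum is of type 1. We write $\equiv$ for congruence modulo $\cD+i\cD$, which for real numbers is congruence modulo $\cD$. For $q\geq2$ put
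\[
U(q;j,l)=\sum_{z>0}z^{-q}H_j(z;0)H_l(z;0).
\]

\begin{lem}\label{tri}
There are rational numbers $c_{j'l'}$, with $c_{jl}\neq0$, such that
\[
\pi^{-w-1}\,\cI(F_{j,l})\equiv\sum_{j'=1}^j\sum_{l'=1}^lc_{j'l'}\,U(w-j'-l';j',l').
\]
\end{lem}

{\it Proof:} Use the base $e$ in (\ref{JR}). By section \ref{pure}, a monomial contributes to $\Sum J[R^0]$ modulo $\cD+i\cD$ only if both inner sums have the form (\ref{H}). This requires that none of the three planes $z=0$, $u=0$, $v=0$ contains $e$.

Apply Lemma \ref{red} to $F_{j,l}$. The family $R^0$ depends linearly on the summand. The products have no monomials of the kind just described, and the integrals of the products and of the two-loop sums lie in $\cD$. Applying section \ref{soddw} to the balanced sums, we obtain
\[
\cI(F_{j,l})\equiv2\kappa\,\zeta(w-1)\Sum J[R^0],
\]
where $R$ is now the family of residues of $F_{j,l}$ itself.

The pairs to be examined are $(f,g)$, $(f,g')$, $(f',g)$ and $(f',g')$. For $(f,g')$ the plane $z=0$ contains $e$. For the last two pairs, $z=0$ is the plane containing $f',g',g$, and by Lemma \ref{pole} the only possible pole $v=0$ contains $e$. For the remaining pair both poles in (\ref{R}) are simple. With $u=z_{ef}$ and $v=z_{eg}$,
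\[
R_{fg}=\pm\frac{z^{w-2}}{u^{w-1-j}\,(u+z)^j\ v^{w-1-l}\,(v+z)^l}.
\]
The relevant partial fractions are $z^{j'+l'-w}(u+z)^{-j'}(v+z)^{-l'}$ with $j'\leq j$ and $l'\leq l$, and the one with $(j',l')=(j,l)$ has coefficient $\pm1$. They all belong to $R^0_{fg}$, since $j+l<w$. By (\ref{H}), each contributes $\pm8\,U(w-j'-l';j',l')$. $\square$

\subsection{Proof of Theorem \ref{t3}}

Let $V$ be the $\QQ$-span of $\cD$ and the numbers $\pi^{-w-1}\cI(F_{j,l})$. We use the convention $\zeta(a,b,c)=\sum_{n_1>n_2>n_3>0}n_1^{-a}n_2^{-b}n_3^{-c}$, with harmonic regularization when $a=1$.

The number $U(q;j,l)$ is symmetric in $j,l$. Moreover $U(w-2;1,1)\equiv2\zeta(w-2,1,1)$, which is classically a polynomial in single zeta values. Lemma \ref{tri} and induction on $j+l$ therefore show that $U(q;j,l)\in V$ whenever $q\geq2$ and $q+j+l=w$.

Expanding the product $\zeta(j)\zeta(q,l)$ gives
\[
U(q;j,l)\equiv\zeta(q,j,l)+\zeta(q,l,j)\equiv-\zeta(j,q,l).
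\]
Thus $V$ contains every triple zeta value of weight $w$ whose middle index is at least 2. For $j,l\geq2$, expanding $\zeta(1)\zeta(j,l)$ gives $\zeta(j,1,l)\equiv-\zeta(1,j,l)-\zeta(j,l,1)$, which lies in $V$. The only remaining value is $\zeta(w-2,1,1)\in\cD$. This proves Theorem \ref{t3}. $\square$

\end{document}
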